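\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Lacunary polynomial values in recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Exponential equation, Fibonacci sequence, lacunary polynomial,
$S$-part, linear forms in logarithms, interpolation determinant}
\subjclass[2020]{Primary 11D61, Secondary 11A63, 11B39, 11J86}

\begin{abstract}
We study integers whose digit sum is bounded in some base $x$, where $x$ is
itself unknown. If such an integer belongs to a linear recurrence sequence
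with an irrational dominant root, or is an $S$-unit not divisible by $x$, we
bound the length of its expansion, effectively and independently of $x$.
It follows that the equation $F_n=x^a\pm x^b\pm 1$, where $F_n$ is a
Fibonacci number, has only finitely many nontrivial solutions. This was
known, by work of Luca--Szalay and Laishram--Luca, when $x$ has at most two
prime factors. We also extend Bugeaud's effective bound for the $S$-part of
an integer with three nonzero digits to any fixed number of digits.
\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

Let $\{u_n\}$ be an integer linear recurrence sequence with a
\emph{dominant root}, by which we mean that its minimal characteristic
polynomial has a simple root $\theta$ of strictly larger modulus than all the
others, and suppose that $\theta$ is irrational. Shorey and Stewart
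\cite{ShSt} deduced from the theory of linear forms in logarithms that the
exponent in the equation $u_n=x^a$, with $x\ge 2$, is effectively bounded,
independently of $x$. Nemes and Peth\H{o} \cite{NP} obtained a similar
conclusion when $x^a$ is perturbed by a polynomial in $x$ whose degree is at
most a fixed fraction of $a$. In both cases, what matters is that $x^a$ is
extremely close to a constant multiple of $\theta^n$. The same principle
applies if $u_n$ is replaced by an \emph{$S$-unit}, that is, an integer
composed of primes from a fixed finite set $S$ (see \cite{ShTi}).

This principle gives much less when there is no large gap after the leading
term. To discuss the general case, let us define an \emph{expansion} of an
integer $m$ in an integer base $x\ge 2$ to be a representation
\begin{equation}\label{eqn:exp}
m=c_0x^{a_0}+c_1x^{a_1}+\cdots+c_kx^{a_k},
\end{equation}
where the $a_i$ and $c_i$ are integers satisfying
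\[
a_0>a_1>\cdots>a_k\ge 0, \qquad 0<|c_i|<x, \qquad c_0>0.
\]
We call $a=a_0$ the \emph{degree} of the expansion and $\sum|c_i|$ its
\emph{weight}, and we write
\[
m_j=c_0x^{a_0}+\cdots+c_jx^{a_j} \qquad (0\le j\le k)
\]
for its partial sums. The usual representation of a positive integer in base
$x$ is an expansion, and its weight is the sum of the digits.

When the base is fixed, expansions of bounded weight may be handled by a
method of Stewart \cite{St}, later adapted to $S$-units by Bugeaud and Kaneko
\cite{BK}. One approximates $m$ by each $m_j$ in turn. For $j\ge 1$, this
produces a small linear form involving both $\log x$ and $\log(m_j/x^a)$. The
standard lower bounds depend on the product of the heights of these two
numbers, and lead to inequalities of the shape
\begin{equation}\label{eqn:old}
a-a_{j+1}\ll (a-a_j)\,\log x\,\log a.
\end{equation}
Because of the factor $\log x$, they do not bound $a$ if $x$ is allowed to
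vary.

We shall remove this factor. Instead of treating $m_j/x^a$ as a single number,
we write
\begin{equation}\label{eqn:telescope}
\frac{m_j}{x^a}=c_0\cdot\frac{m_1}{m_0}\cdot\frac{m_2}{m_1}\cdots
\frac{m_j}{m_{j-1}}.
\end{equation}
The quotient $m_i/m_{i-1}$ has numerator and denominator at most about
$x^{a-a_i}$, and differs from $1$ by about the reciprocal of this quantity.
It has been known since work of Shorey \cite{Sh} that lower bounds for linear
forms in logarithms improve when \emph{all} the numbers involved are close
to $1$; the gain is measured by a single parameter, usually called $E$ (see
\cite{Wa}). Here $x$ and $\theta$ need not be close to $1$, and the quotients
in \eqref{eqn:telescope} approach $1$ at unrelated rates. We therefore prove a
lower bound (Theorem~\ref{thm:logs} below) in which each number has its own
parameter. The heights of the quotients then contribute additively, rather
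than multiplicatively, and this suffices to bound $a$.

%---------------------------------------------------------------------
\section{Fibonacci numbers and $S$-units with few digits}
%---------------------------------------------------------------------

Let $F_n$ denote the $n$-th Fibonacci number, so that $F_0=0$, $F_1=1$ and
$F_{n+2}=F_{n+1}+F_n$. The simplest equation in which the difficulty
\eqref{eqn:old} arises is
\begin{equation}\label{eqn:LL}
F_n=x^a\pm x^b\pm 1, \qquad n\ge 3,\quad x\ge 2,\quad a,b\ge 1,\quad
\max\{a,b\}\ge 2.
\end{equation}
Luca and Szalay \cite{LS} treated the case where $x$ is prime, and Laishram
and Luca \cite{LL} proved that there are only finitely many solutions in which
$x$ has exactly two distinct prime factors. To our knowledge, the question of
finiteness for general $x$ has remained open. We prove the following.

\begin{thm}\label{thm:fib}
Equation \eqref{eqn:LL} has only finitely many solutions in integers
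$(n,x,a,b)$, and they are effectively computable. More generally, suppose that
$F_n$ has an expansion \eqref{eqn:exp}, in any base, of weight at most $w$ and
degree $a\ge 2$, with $5\nmid c_0$. Then $n$, $x$ and $a$ are bounded by an
effectively computable constant depending only on $w$.
\end{thm}

The condition on $c_0$ cannot be omitted, in view of the identity
\[
F_{3n}=5F_n^3+3(-1)^nF_n.
\]
It plays no part in bounding the degree, for which we have a much more general
statement.

\begin{thm}\label{thm:rec}
Let $\{u_n\}$ be an integer linear recurrence sequence with an irrational
dominant root, let $w$ be a positive integer and let $\varepsilon>0$. There is
an effectively computable $C$, depending only on $\{u_n\}$, $w$ and
$\varepsilon$, with the following property. If $m$ has an expansion, in any
base, of weight at most $w$ and degree $a\ge C$, then
\[
|m-u_n|>m^{1-\varepsilon} \qquad\text{for all } n\ge 0.
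\]
\end{thm}

Our second application concerns prime factors. Bugeaud \cite{Bu} asked whether
a large integer can have only small prime factors and, simultaneously, few
nonzero digits in some base. The results in \cite{Bu} and \cite{BK} address
this question one base at a time. Write $[m]_S$ for the largest $S$-unit
dividing $m$, and suppose that $m$ is large, is not divisible by a fixed base
$g$, and has at most $t$ nonzero digits in that base. Bugeaud \cite{Bu} proved
that $[m]_S<m^{\varepsilon}$. His argument uses the Subspace Theorem and is
ineffective. He also obtained an effective bound $[m]_S\le m^{1-\delta}$ for
$t\le 3$. For $t\ge 4$, Bugeaud and Kaneko \cite[Remark 4.3]{BK} point out that
their method does not seem to save a power of $m$, and record the bound
\[
[m]_S\le m\,\exp\left(-(\log m)^{(1-\varepsilon)/(t-2)}\right).
\]
We obtain an effective power saving for every $t$, as a special case of an
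estimate which is uniform in the base.

\begin{thm}\label{thm:S}
Let $S$ be a finite set of primes and $w$ a positive integer. There are
effectively computable positive constants $C$ and $\delta$, depending only on
$S$ and $w$, such that the following hold for every expansion \eqref{eqn:exp}
of weight at most $w$ with $a_k=0$.
\begin{enumerate}
\item[(i)] If $a\ge C$, then $[m]_S<m\,e^{-\delta a}$.
\item[(ii)] If $m$ is an $S$-unit and the polynomial $\sum c_iX^{a_i}$ has at
least two distinct roots, then $\max\{x,a\}\le C$.
\end{enumerate}
Moreover, given $g\ge 2$ and $t\ge 2$, there are effectively computable
positive constants $C'$ and $\delta'$, depending only on $S$, $g$ and $t$, such
that
\[
[m]_S<m^{1-\delta'}
\]
for every integer $m\ge C'$ which is not divisible by $g$ and has at most $t$
nonzero digits in base $g$.
\end{thm}

For example, the greatest prime factor of $x^a\pm x^b\pm 1$, where $x\ge 2$ and
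$a>b\ge 1$, tends effectively to infinity with $\max\{x,a\}$. The hypothesis on
the roots in (ii) is needed to exclude numbers such as $(x+1)^2$. We have not
computed the constants in these theorems. They are very large, and we do not
attempt to list the solutions to \eqref{eqn:LL}.

All three theorems will be deduced from the next proposition, in which $h$
denotes the absolute logarithmic height.

\begin{prop}\label{prop:key}
Let $K\subset\R$ be a number field, let $\theta_1,\dotsc,\theta_s$ be positive
elements of $K$, let $w$ be a positive integer and let $\eta>0$. There is an
effectively computable $\delta>0$, depending only on these data, with the
following property. Suppose that $m$ has an expansion in base $x$ of weight at
most $w$ and degree $a$. Let
\[
\omega=\alpha\,\theta_1^{n_1}\cdots\theta_s^{n_s},
\]
where $\alpha$ is a positive element of $K$ and the $n_l$ are integers. If
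\begin{equation}\label{eqn:keyhyp}
\max\{1,h(\alpha)\}\le\delta a, \qquad
\max_l |n_l|\le \eta^{-1}a\log x, \qquad
|m-\omega|\le m\,x^{-\eta a},
\end{equation}
then $\omega$ is a rational integer divisible by $x$.
\end{prop}

%---------------------------------------------------------------------
\section{Linear forms in logs at different scales}\label{sec:logs}
%---------------------------------------------------------------------

The proof of Proposition~\ref{prop:key} depends on the following lower bound,
which we establish in this section and the next two.

\begin{thm}\label{thm:logs}
Let $r\ge 0$ and $D\ge 1$ be integers. There is an effectively computable
positive integer $\kappa=\kappa(r,D)$ with the following property. Let
$\alpha$, $\xi$, $\gamma_1,\dotsc,\gamma_r$ be positive elements of a number
field $K\subset\R$ of degree at most $D$. Let $N\ge 1$, $Q\ge 2$ and
$b_1,\dotsc,b_r$ be integers with $|b_i|\le N$, and let $A$, $H$,
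$E_1,\dotsc,E_r\ge 1$ be real numbers such that
\begin{equation}\label{eqn:H1}
h(\alpha)\le A, \qquad h(\xi)\le H, \qquad Q^{\kappa}A\le N\le e^{Q}A
\end{equation}
and
\begin{equation}\label{eqn:H2}
h(\gamma_i)\le QE_i, \qquad |\log\gamma_i|\le Qe^{-E_i}
\qquad (1\le i\le r).
\end{equation}
If
\[
\Lambda=N\log\xi+b_1\log\gamma_1+\cdots+b_r\log\gamma_r-\log\alpha
\]
is nonzero, then
\[
\log|\Lambda|\ge -Q^{\kappa}\max\{AH,E_1,\dotsc,E_r\}.
\]
\end{thm}

A fixed algebraic number satisfies \eqref{eqn:H2} with $E_i=1$, once $Q$ is
large. If every $E_i$ equals $1$, the theorem is thus a weak form of Baker's
sharpening \cite{Ba73}, in which the coefficients enter only through the ratio
$N/A$ (see \cite{BuB} for a survey). What is important for us is that the
$E_i$ may be arbitrarily large, and are multiplied neither by one another nor
by $AH$.

We use Schneider's method in several variables, with Fel'dman's binomial
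polynomials and Laurent's interpolation determinants; see \cite{La} and
\cite{Wa}. As in the work of Mignotte and Voutier \cite{MV} on three
logarithms, the outcome is either the desired bound, or a small linear relation
among the coefficients which allows one logarithm to be eliminated. The
additional ingredient is the choice \eqref{eqn:M} of the degrees.

We shall need the following standard facts (see \cite[Chapter 3]{Wa}). If
$\beta$ is a nonzero algebraic number of degree at most $D$, then
\begin{equation}\label{eqn:liouville}
\bigl|\log|\beta|\bigr|\le D\,h(\beta).
\end{equation}
If $\Psi$ is a polynomial with integer coefficients, whose absolute values have
sum $\|\Psi\|>0$, then
\begin{equation}\label{eqn:htpoly}
h\bigl(\Psi(\beta_1,\dotsc,\beta_l)\bigr)\le
\log\|\Psi\|+\sum_{i=1}^{l}(\deg_i\Psi)\,h(\beta_i).
\end{equation}

Let us now fix the notation for the proof of Theorem~\ref{thm:logs}. Note that
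if the theorem holds for one value of $\kappa$, then it holds for all larger
values. Until the end of Section~\ref{sec:fewer}, implied constants are
effective and depend only on $r$ and $D$, and not on $\kappa$. From
\eqref{eqn:H1} we have $Q\ge\kappa\log 2$. By taking $\kappa$ large, we may
therefore suppose that $Q$ exceeds any prescribed function of $r$ and $D$. We
also require that $\kappa\ge 5r+13$.

Put $V=\lceil\max\{AH,E_1,\dotsc,E_r\}\rceil$. It is enough to show that
\begin{equation}\label{eqn:goal}
\log|\Lambda|\ge -Q^{\kappa-1}V,
\end{equation}
and for this we may increase $H$ so that $AH=V$. Order the $\gamma_i$ so that
$E_1\ge\cdots\ge E_r$, and set
\[
\gamma_0=\alpha,\quad E_0=A,\qquad
\gamma_{r+1}=\xi,\quad E_{r+1}=H,\quad b_{r+1}=N.
\]
Then $1\le E_i\le V$ and $h(\gamma_i)\le QE_i$ for $0\le i\le r+1$. Write
$\lambda_i=\log\gamma_i$, and let
\[
d=r+2,\qquad \Omega=Q^{5r+7},\qquad U=\Omega V,\qquad
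L=Q^3,\qquad M=Q^3U,\qquad R=Q^5U.
\]
For $0\le i\le r+1$, let $T_i=\lceil U/E_i\rceil$, so that
\begin{equation}\label{eqn:T}
\Omega\le U/E_i\le T_i\le 2U/E_i,\qquad
T_0\ge\Omega H,\qquad T_{r+1}\le 2\Omega A<N.
\end{equation}
Let $I$ be the set of $i$ with $1\le i\le r$ and $E_i>Q^2$. For
$1\le i\le r+1$, we take
\begin{equation}\label{eqn:M}
M_i=\begin{cases}
\lceil R/E_i\rceil & \text{if $i\in I$,}\\
M & \text{if $i\notin I$.}
\end{cases}
\end{equation}
From these definitions,
\begin{equation}\label{eqn:MT}
M_i\le 2Q^5T_i \quad (1\le i\le r), \qquad M_{r+1}\le Q^3H\,T_{r+1}.
\end{equation}

Finally, let $G=\G_a^{r+1}\times\G_m$, a group of dimension $d$. To a vector of
integers $(t_0,\dotsc,t_{r+1})$ we attach the point $(X_1,\dotsc,X_{r+1},Y)$ of
$G$ given by
\[
X_i=t_i+b_it_0, \qquad Y=\gamma_0^{t_0}\gamma_1^{t_1}\cdots
\gamma_{r+1}^{t_{r+1}}.
\]
This defines a homomorphism $\Z^{r+2}\to G$, and on its image we have
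\begin{equation}\label{eqn:logY}
\log Y=\lambda_1X_1+\cdots+\lambda_{r+1}X_{r+1}-t_0\Lambda.
\end{equation}
Let $\Sigma$ be the set of points obtained from the vectors with
$0\le t_i\le T_i$. The set $\Sigma[d]$ of sums of $d$ elements of $\Sigma$ is
then obtained from the vectors with $0\le t_i\le dT_i$.

%---------------------------------------------------------------------
\section{An interpolation determinant}
%---------------------------------------------------------------------

\begin{lem}\label{lem:poly}
Suppose $|\Lambda|\le e^{-R}$. Then there is a nonzero polynomial
$\Phi\in\C[X_1,\dotsc,X_{r+1},Y]$, of degree less than $M_i$ in $X_i$ and less
than $L$ in $Y$, which vanishes on $\Sigma[d]$.
\end{lem}

\begin{proof}
The polynomials of these degrees form a space of dimension
$\cN=LM_1\cdots M_{r+1}$, with basis
\begin{equation}\label{eqn:basis}
\binom{X_1}{\mu_1}\cdots\binom{X_{r+1}}{\mu_{r+1}}\,Y^{\ell},
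\qquad 0\le\mu_i<M_i,\quad 0\le\ell<L.
\end{equation}
Suppose that the lemma is false. Then there are $\cN$ points of $\Sigma[d]$ at
which the values of the polynomials \eqref{eqn:basis} form a matrix with
nonzero determinant $\Delta$. We index its rows by the polynomials and its
columns by the points. As $\cN\le R^d$ and $R\ge Q^2$, we have
\begin{equation}\label{eqn:logN}
\log\cN\ll\sqrt{R}\le R/Q.
\end{equation}

We first bound $|\Delta|$ from below. On $\Sigma[d]$, it follows from
\eqref{eqn:H1} and \eqref{eqn:T} that
\begin{equation}\label{eqn:X}
|X_i|\le d\,(T_i+NT_0)\ll e^{Q}U.
\end{equation}
Also,
\[
\left|\binom{X_i}{\mu_i}\right|\le\binom{|X_i|+M_i}{M_i}
\le\left(e\left(1+\frac{|X_i|}{M_i}\right)\right)^{M_i}.
\]
If $i\notin I$, the logarithm of the right-hand side is $\ll MQ=R/Q$. If
$i\in I$, it is $\ll (R/E_i)(Q+\log E_i)$, which is again $\ll R/Q$ because
$E_i>Q^2$. Hence the product of the binomial coefficients in \eqref{eqn:basis}
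is an integer of absolute value at most $e^{O(R/Q)}$. Moreover,
\begin{equation}\label{eqn:htY}
L\sum_{i=0}^{r+1}dT_i\,h(\gamma_i)\ll LQU=R/Q.
\end{equation}
Now $\Delta=\Psi(\gamma_0,\dotsc,\gamma_{r+1})$, where $\Psi$ has integer
coefficients, has degree at most $\cN LdT_i$ in the variable corresponding to
$\gamma_i$, and satisfies $\|\Psi\|\le\cN!\,e^{O(\cN R/Q)}$. From
\eqref{eqn:liouville}, \eqref{eqn:htpoly}, \eqref{eqn:logN} and
\eqref{eqn:htY}, we obtain
\begin{equation}\label{eqn:lower}
\log|\Delta|\ge -O(\cN R/Q).
\end{equation}

Next we show that our matrix is very close to one of small rank. Let $Z$ be the
linear form $\sum_{i\notin I}\lambda_iX_i$. By \eqref{eqn:logY}, on $\Sigma[d]$
we have
\begin{equation}\label{eqn:factor}
Y^{\ell}=e^{-\ell t_0\Lambda}\cdot e^{\ell Z}\cdot
\prod_{i\in I}e^{\ell\lambda_iX_i}.
\end{equation}
Here $|\ell t_0\Lambda|\ll Re^{-R}\le e^{-R/2}$. For $i\in I$, we see from
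\eqref{eqn:H2} and \eqref{eqn:X} that
\[
|\ell\lambda_iX_i|\ll e^{Q-E_i}R/Q\le R/Q.
\]
Since $|\ell\log Y|\ll R/Q$ by \eqref{eqn:liouville} and \eqref{eqn:htY}, it
follows that $|\ell Z|\ll R/Q$ as well. As $Q$ is large, and $E_i>Q^2$ and
$M_i\ge R/E_i$ for $i\in I$, we deduce that
\begin{equation}\label{eqn:ratios}
\frac{e\,|\ell Z|}{R}\le e^{-1}, \qquad
\frac{e\,|\ell\lambda_iX_i|}{M_i}\le E_i\,e^{Q-E_i}\le e^{-E_i/2}
\quad (i\in I).
\end{equation}

For a positive integer $B$, write $\exp_B(z)=\sum_{0\le u<B}z^u/u!$. Then
$|\exp_B(z)|\le e^{|z|}$, and
\[
|e^z-\exp_B(z)|\le 2\,(e|z|/B)^{B} \qquad\text{if } |z|\le B/2.
\]
We replace the factors on the right-hand side of \eqref{eqn:factor} by $1$,
$\exp_R(\ell Z)$ and $\exp_{M_i}(\ell\lambda_iX_i)$ respectively. By
\eqref{eqn:ratios} and the inequality $E_iM_i\ge R$ for $i\in I$, each factor
changes by $O(e^{-R/2})$. Each factor, before and after the change, has
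absolute value at most $e^{O(R/Q)}$. Thus, at every point of $\Sigma[d]$, the
polynomial \eqref{eqn:basis} differs by at most $e^{-R/3}$ from
\begin{equation}\label{eqn:approx}
\binom{X_1}{\mu_1}\cdots\binom{X_{r+1}}{\mu_{r+1}}\,\exp_R(\ell Z)
\prod_{i\in I}\exp_{M_i}(\ell\lambda_iX_i).
\end{equation}

Let $\nu=r+1-\#I\ge 1$ be the number of variables $X_i$ with $i\notin I$. Make
an invertible linear change of these $\nu$ variables, so that $Z$ is a constant
multiple of the first new variable. Each polynomial \eqref{eqn:approx} has
degree less than $R+\nu M$ in the first new variable, degree less than $\nu M$
in each of the others, and degree less than $2M_i$ in $X_i$ for $i\in I$. As
$R=Q^2M$, these polynomials span a space of dimension at most
\[
(R+\nu M)(\nu M)^{\nu-1}\prod_{i\in I}2M_i\ll Q^2M_1\cdots M_{r+1}=\cN/Q.
\]
Our matrix is therefore a sum $\mathsf{A}+\mathsf{B}$, where $\mathsf{A}$ has
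rank at most $\cN/2$ and entries bounded by $e^{O(R/Q)}$, while the entries of
$\mathsf{B}$ are bounded by $e^{-R/3}$. By linearity in the rows, $\Delta$ is a
sum of $2^{\cN}$ determinants, in which each row is taken from either
$\mathsf{A}$ or $\mathsf{B}$. Those with more than $\cN/2$ rows from
$\mathsf{A}$ vanish. Estimating the others trivially, and using
\eqref{eqn:logN}, we find that
\[
\log|\Delta|\le -\cN R/6+O(\cN R/Q).
\]
Since $Q$ is large, this contradicts \eqref{eqn:lower}.
\end{proof}

%---------------------------------------------------------------------
\section{Reducing to fewer logarithms}\label{sec:fewer}
%---------------------------------------------------------------------

To exploit Lemma~\ref{lem:poly}, we need a zero estimate which allows a
different degree in each variable. Embed $G$ in $(\mathbb{P}^1)^d$ in the
natural way. For a connected algebraic subgroup $G'$ of dimension $d'$, let
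\[
\cH(G';D_1,\dotsc,D_d)=d'!\sum_{\#B=d'}\deg_B(G')\prod_{i\in B}D_i.
\]
Here $B$ runs through subsets of $\{1,\dotsc,d\}$, and $\deg_B(G')$ is the
degree of the projection of $G'$ to the coordinates in $B$, taken to be zero if
this projection is not dominant. The following is a special case of
Th\'eor\`eme~2.1 of \cite{Ph}.

\begin{thm}[Philippon]\label{thm:ph}
Let $\Sigma$ be a finite subset of $G(\C)$ containing the identity, and let
$D_1,\dotsc,D_d$ be positive integers. Suppose that a nonzero polynomial, of
degree at most $D_i$ in the $i$-th coordinate, vanishes on $\Sigma[d]$. Then
there is a connected algebraic subgroup $G'\ne G$ such that
\[
\#\bigl((\Sigma+G')/G'\bigr)\cdot\cH(G';D_1,\dotsc,D_d)
\le 2^d\,d!\,D_1\cdots D_d.
\]
\end{thm}

\begin{lem}\label{lem:relation}
Suppose $0<|\Lambda|\le e^{-R}$. Then $r\ge 1$, and there are an index $j$ with
$1\le j\le r$ and integers $v_0,\dotsc,v_{r+1}$ such that
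\begin{enumerate}
\item[(i)] $v_0=b_1v_1+\cdots+b_{r+1}v_{r+1}$;
\item[(ii)] $v_j\ge 1$, and $v_i=0$ for $1\le i<j$;
\item[(iii)] $|v_i|\,E_j\le 4\Omega^{d}E_i$ for $0\le i\le r+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:ph} to the polynomial of Lemma~\ref{lem:poly}, with
degrees $M_1,\dotsc,M_{r+1},L$. The resulting subgroup $G'$ is either
$W\times\{1\}$ or $W\times\G_m$, for some linear subspace $W$ of $\C^{r+1}$.
Let $\be_1,\dotsc,\be_{r+1}$ be the standard basis of $\C^{r+1}$, and put
\[
\be_0=b_1\be_1+\cdots+b_{r+1}\be_{r+1},
\]
so that the projection of $\Sigma$ to $\C^{r+1}$ consists of the vectors
$\sum_{i=0}^{r+1}t_i\be_i$ with $0\le t_i\le T_i$.

Let $J\subseteq\{1,\dotsc,r+1\}$ be any set for which the $\be_i$ with $i\in J$
give a basis of $\C^{r+1}/W$. Then $W$ projects isomorphically onto the
coordinates outside $J$, whence
$\cH(G';M_1,\dotsc,M_{r+1},L)\ge\prod_{i\notin J}M_i$. Writing $\sigma$ for the
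number of classes of $\Sigma$ modulo $G'$, we obtain
\begin{equation}\label{eqn:count}
\sigma\ll Q^3\prod_{i\in J}M_i.
\end{equation}

Suppose first that $W=\C^{r+1}$. Then $G'=W\times\{1\}$ and $J$ is empty, so
$Y$ takes $O(Q^3)$ values on $\Sigma$. However, as $\Lambda\ne 0$, one of the
positive numbers $\gamma_i$ differs from $1$, and so $Y$ takes more than
$T_i\ge\Omega$ values. This is a contradiction.

Suppose next that $W$ is contained in the hyperplane $X_{r+1}=0$, so that
$r+1\in J$. Consider the vectors $t_0\be_0+\sum_{i\in J}t_i\be_i$ with
$0\le t_i\le T_i$. The class of such a vector modulo $W$ determines its last
coordinate $Nt_0+t_{r+1}$. Since $T_{r+1}<N$, it determines $t_0$, and hence
all the $t_i$. Thus, by \eqref{eqn:T},
\[
\sigma\ge\Omega H\prod_{i\in J}T_i.
\]
On the other hand, \eqref{eqn:count} and \eqref{eqn:MT} give
$\sigma\ll Q^{5r+6}H\prod_{i\in J}T_i$. As $\Omega=Q^{5r+7}$, we again have a
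contradiction.

It follows that $\C^{r+1}/W$ is nonzero and is spanned by the images of
$\be_1,\dotsc,\be_r$. In particular, $r\ge 1$. Let $j\ge 1$ be the least index
with $\be_j\notin W$, and choose $J$ so that $j\in J\subseteq\{1,\dotsc,r\}$.
From \eqref{eqn:count} and \eqref{eqn:MT},
\begin{equation}\label{eqn:count2}
\sigma\le\Omega\prod_{l\in J}T_l.
\end{equation}
Let $\phi$ be the linear form on $\C^{r+1}$ which vanishes on $W$ and on the
$\be_l$ with $l\in J\setminus\{j\}$, and satisfies $\phi(\be_j)=1$.

Fix $i\notin J$ with $0\le i\le r+1$, and an integer $\tau$ with
$1\le\tau\le T_i/\Omega$. The $\Omega+1$ sets
\[
\Bigl\{\,q\tau\be_i+\sum_{l\in J}t_l\be_l \; : \; 0\le t_l\le T_l\,\Bigr\},
\qquad q=0,1,\dotsc,\Omega,
\]
lie in the projection of $\Sigma$, and each represents
$\prod_{l\in J}(T_l+1)$ classes modulo $W$. By \eqref{eqn:count2}, two of them
have a class in common. Applying $\phi$, we find that, for some $q$ with
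$1\le q\le\Omega$, the number $q\tau\phi(\be_i)$ is an integer of absolute
value at most $T_j$. The choice $\tau=1$ shows that $\phi(\be_i)$ is rational,
with denominator at most $\Omega$. The choice
$\tau=\lfloor T_i/\Omega\rfloor\ge T_i/(2\Omega)$, together with \eqref{eqn:T},
shows that
\[
|\phi(\be_i)|\le 2\Omega\,T_j/T_i\le 4\Omega\,E_i/E_j.
\]
This last bound holds trivially for $i\in J$, where $\phi(\be_i)$ is $0$ or $1$.

There are at most $d-1$ indices $i\notin J$, so the numbers $\phi(\be_i)$ have
a common denominator $v\le\Omega^{d-1}$. The integers $v_i=v\,\phi(\be_i)$
satisfy (i), (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logs}]
We argue by induction on $r$. If $|\Lambda|>e^{-R}$, then \eqref{eqn:goal}
holds, because $R=Q^{5r+12}V$. By Lemma~\ref{lem:relation}, this is always the
case when $r=0$. We may thus suppose that $r\ge 1$, and that $j$ and the $v_i$
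are as in that lemma. Put
\[
\gamma_i'=\gamma_i^{v_j}\gamma_j^{-v_i} \quad (0\le i\le r+1),
\qquad Q'=\Omega^{d+1}.
\]
Then $\gamma_j'=1$, and by (i) we can write $v_j\Lambda$ with one logarithm
fewer:
\[
v_j\Lambda=N\log\gamma_{r+1}'
+\sum_{\substack{1\le i\le r\\ i\ne j}}b_i\log\gamma_i'-\log\gamma_0'.
\]
From (iii) we have $v_j\le 4\Omega^d$ and, for $0\le i\le r+1$,
\[
h(\gamma_i')\le v_jQE_i+|v_i|QE_j\le 8\Omega^dQE_i\le Q'E_i.
\]
Now let $1\le i\le r$ with $i\ne j$. If $i<j$, then $v_i=0$. If $i>j$, then
$E_i\le E_j$, so that $|v_i|\le 4\Omega^d$ and $|\lambda_j|\le Qe^{-E_i}$. In
both cases,
\[
|\log\gamma_i'|\le 8\Omega^dQe^{-E_i}\le Q'e^{-E_i}.
\]

Write $\kappa'=\kappa(r-1,D)$, and impose the further condition
\[
\kappa\ge(5r+7)(d+1)(\kappa'+3)+1,
\]
so that $(Q')^{\kappa'+3}\le Q^{\kappa-1}$. The linear form $v_j\Lambda$ then
satisfies \eqref{eqn:H1} and \eqref{eqn:H2}, with $\kappa'$, $Q'$, $Q'A$ and
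$Q'H$ in place of $\kappa$, $Q$, $A$ and $H$, and with the same $E_i$. By the
inductive hypothesis,
\[
\log|\Lambda|\ge-(Q')^{\kappa'+2}V-\log v_j\ge-(Q')^{\kappa'+3}V
\ge-Q^{\kappa-1}V.
\]
This proves \eqref{eqn:goal}, and hence the theorem.
\end{proof}

%---------------------------------------------------------------------
\section{A bound for the degree}
%---------------------------------------------------------------------

We return to expansions, and begin by checking that the factors in
\eqref{eqn:telescope} satisfy the hypothesis \eqref{eqn:H2}.

\begin{lem}\label{lem:partial}
Consider an expansion \eqref{eqn:exp} of weight at most $w$. Then
\[
(2w)^{-w}x^a\le m_j\le w\,x^a \qquad (0\le j\le k).
\]
Moreover, if $\rho_0=c_0$ and $\rho_j=m_j/m_{j-1}$ for $1\le j\le k$, then
\[
h(\rho_j)\le\log w+(a-a_j)\log x, \qquad
|\log\rho_j|\le w(2w)^w\,x^{-(a-a_j)} \qquad (0\le j\le k).
\]
\end{lem}

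\begin{proof}
The upper bound for $m_j$ is clear. If $x\ge 2w$, then
$m_j\ge x^a-wx^{a-1}\ge x^a/2$. If $x<2w$, then, since $j<w$,
\[
m_j\ge x^a-(x-1)(x^{a-1}+\cdots+x^{a-j})=x^{a-j}\ge(2w)^{-w}x^a.
\]
The bounds for $\rho_0$ are trivial. For $j\ge 1$, both $m_j$ and $m_{j-1}$ are
divisible by $x^{a_j}$, which gives the bound for $h(\rho_j)$. The remaining
bound follows from
\[
|\log\rho_j|\le\frac{|m_j-m_{j-1}|}{\min\{m_j,m_{j-1}\}}
\le\frac{w\,x^{a_j}}{(2w)^{-w}x^a}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
In this proof, implied constants are effective and depend only on $K$, the
$\theta_l$, $w$ and $\eta$. Let $\kappa$ be admissible in
Theorem~\ref{thm:logs} for $D=[K:\Q]$ and all $r\le w+s$. Let $Q_0$ be an
integer which is sufficiently large in terms of the same data. In particular,
we suppose that $Q_0\ge 1/\eta$, and that $Q^{\kappa+2}\le e^Q$ for all
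$Q\ge Q_0$. Define
\[
Q_{i+1}=Q_i^{\kappa+2} \quad (i\ge 0), \qquad \delta=1/Q_w.
\]

As in \cite{St} and \cite{BK}, we look for a large gap among the exponents. The
$w$ intervals $(a/Q_{i+1},\,a/Q_i]$ with $0\le i<w$ are disjoint, and $k<w$. One
of them therefore contains none of the numbers $a-a_1,\dotsc,a-a_k$. We write
this interval as $(A,\,a/Q]$, where $Q\ge Q_0$ and, by \eqref{eqn:keyhyp},
\[
A=a/Q^{\kappa+2}\ge\delta a\ge\max\{1,h(\alpha)\}.
\]
Let $j\ge 0$ be the largest index with $a-a_j\le A$. Either $j=k$ or
$a-a_{j+1}>a/Q$, and so $|m-m_j|\le w\,x^{a-a/Q}$. From \eqref{eqn:keyhyp} and
Lemma~\ref{lem:partial}, it follows that
\[
|m_j-\omega|\ll m_j\,x^{-a/Q}.
\]
Suppose that $\Lambda=\log(m_j/\omega)$ is nonzero. As $a/Q\ge Q_0$ is large,
we obtain
\begin{equation}\label{eqn:upper}
\log|\Lambda|\le-\frac{a\log x}{2Q}.
\end{equation}

Write $n_l=aq_l+b_l$ with $0\le b_l<a$, and let
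$\xi=x\,\theta_1^{-q_1}\cdots\theta_s^{-q_s}$. By \eqref{eqn:keyhyp} we have
$|q_l|\ll\log x$, and so $H=\max\{1,h(\xi)\}\ll\log x$. Using
\eqref{eqn:telescope}, we find that
\[
\Lambda=a\log\xi+\sum_{i=0}^{j}\log\rho_i-\sum_{l=1}^{s}b_l\log\theta_l
-\log\alpha.
\]
We apply Theorem~\ref{thm:logs} with $N=a$, the numbers $\gamma_i$ being the
$\rho_i$ and the $\theta_l$. To $\theta_l$ we attach the parameter $E=1$, and
to $\rho_i$ the parameter
\[
E=1+(a-a_i)\log x\ll A\log x.
\]
Condition \eqref{eqn:H2} holds by Lemma~\ref{lem:partial}, since $Q_0$ is
large, and \eqref{eqn:H1} holds because $N=Q^{\kappa+2}A$. We conclude that
\[
-\log|\Lambda|\ll Q^{\kappa}A\log x=\frac{a\log x}{Q^2}.
\]
The implied constant here does not depend on $Q_0$, so for $Q_0$ large enough
this contradicts \eqref{eqn:upper}. Hence $\omega=m_j$. Finally,
$a_j\ge a-A>0$, and therefore $x\mid m_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
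The dominant root $\theta$ is a real algebraic integer. As it is irrational, it
has a conjugate of smaller modulus, and so $|\theta|>1$. There are a nonzero
$\beta\in\Q(\theta)$ and a number $\varepsilon_1$ with
$0<\varepsilon_1<\min\{1,\varepsilon\}$ such that
\[
u_n=\beta\theta^n+O\bigl(|\theta|^{(1-\varepsilon_1)n}\bigr).
\]
Here and below, constants are effective and depend only on $\{u_n\}$, $w$ and
$\varepsilon$.

Suppose that $a$ is large and that $|m-u_n|\le m^{1-\varepsilon}$. By
Lemma~\ref{lem:partial}, $m\gg x^a\ge 2^a$. Hence $m/2\le u_n\le 2m$, and
$n\gg a$. Setting $\omega=|\beta|\,|\theta|^n$, we deduce that
\[
n\ll a\log x, \qquad
|m-\omega|\ll m^{1-\varepsilon_1}\ll m\,x^{-\varepsilon_1a}.
\]
We apply Proposition~\ref{prop:key} with $K=\Q(\theta)$, $s=1$,
$\theta_1=|\theta|$, $\alpha=|\beta|$ and a sufficiently small fixed $\eta$.
For large $a$, all the conditions \eqref{eqn:keyhyp} are satisfied, and so
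$\beta\theta^n$ is rational. Applying a non-identity embedding of $K$ into
$\C$, we obtain $\beta\theta^n=\beta'(\theta')^n$, where $|\theta'|<|\theta|$.
This bounds $n$, and hence $a$, effectively.
\end{proof}

%---------------------------------------------------------------------
\section{Completing the proofs of Theorems~\ref{thm:fib} and~\ref{thm:S}}
%---------------------------------------------------------------------

Once the degree and the weight are bounded, there are only finitely many
possibilities for the polynomial
\[
f(X)=c_0X^{a_0}+\cdots+c_kX^{a_k},
\]
and these can be treated one at a time by classical methods.

\begin{lem}\label{lem:sep}
Let $f\in\Z[X]$ have degree at least $2$ and leading coefficient $c_0$ not
divisible by $5$. Then the integers $x$ for which $f(x)$ is a Fibonacci number
are effectively bounded in terms of $f$.
\end{lem}

\begin{proof}
For every $n$, the integer $5F_n^2+4(-1)^n$ is a square, namely that of the
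$n$-th Lucas number. If $f(x)=F_n$, we thus obtain an integral point on one of
the two curves
\begin{equation}\label{eqn:hyper}
y^2=5f(x)^2\pm 4.
\end{equation}
We claim that $5f^2\pm 4$ has no repeated root. Otherwise, by Gauss's lemma, it
is divisible in $\Z[X]$ by the square of a non-constant polynomial $f_1$. The
square of the leading coefficient of $f_1$ divides $5c_0^2$, so this
coefficient is prime to $5$. Hence $f_1$ remains non-constant modulo $5$. This
is impossible, as $5f^2\pm 4$ reduces to a nonzero constant.

The right-hand side of \eqref{eqn:hyper} therefore has at least four simple
roots. By a theorem of Baker \cite{Ba69}, if a polynomial with integer
coefficients has at least three simple roots, then the integers at which it
takes a square value are effectively bounded. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
The Fibonacci sequence has the irrational dominant root $(1+\sqrt{5})/2$. If
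$F_n$ has an expansion of weight at most $w$, then Theorem~\ref{thm:rec} bounds
its degree in terms of $w$. When $a\ge 2$ and $5\nmid c_0$,
Lemma~\ref{lem:sep} bounds $x$ for each of the finitely many remaining
polynomials $f$, and a bound for $n$ follows. This proves the second assertion.

Now consider a solution to \eqref{eqn:LL}, and note that $F_n\ge 2$. If
$a\ne b$, the term of highest degree must carry a positive sign, and the
right-hand side is an expansion of weight $3$ with $c_0=1$. If $a=b$, then
$F_n=2x^a\pm 1$. This is an expansion with $c_0=2$ if $x\ge 3$, and may be
written as $x^{a+1}\pm 1$ if $x=2$. In every case the degree is at least $2$,
and the second assertion applies with $w=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Let $S=\{p_1,\dotsc,p_s\}$, and write $m=\alpha\,p_1^{n_1}\cdots p_s^{n_s}$ with
$\alpha=m/[m]_S$. By Lemma~\ref{lem:partial}, we have
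$0\le n_l\le\eta^{-1}a\log x$ whenever $a\ge 1$, for some $\eta>0$ depending
only on $w$. We apply Proposition~\ref{prop:key} with $K=\Q$, $\theta_l=p_l$
and $\omega=m$. Since $a_k=0$ and $0<|c_k|<x$, the integer $m$ is not divisible
by $x$. The first condition in \eqref{eqn:keyhyp} must therefore fail. Thus
$\log\alpha>\delta a$ whenever $a\ge 1/\delta$, which proves (i).

If $m$ is an $S$-unit, then $\alpha=1$, whence $a<1/\delta$, and $f$ belongs to
an effectively computable finite set. For a fixed $f\in\Z[X]$ with at least two
distinct roots, the integers $x$ for which $f(x)$ is an $S$-unit are
effectively bounded in terms of $f$ and $S$; see, for example,
\cite[Theorem 2.2]{BEG}. This proves (ii).

Finally, suppose that $g\nmid m$ and that $m\ge g$ has at most $t$ nonzero
digits in base $g$. Its usual representation is an expansion of weight at most
$t(g-1)$, with $a_k=0$ and $m<g^{a+1}\le g^{2a}$. For $m\ge g^{2C}$, part (i)
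gives
\[
[m]_S<m\,e^{-\delta a}<m^{1-\delta/(2\log g)}.
\]
This completes the proof of Theorem~\ref{thm:S}.
\end{proof}

\end{document}
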